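\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}

\begin{document}
\begin{center}
{\Large\bf Strangeness production in heavy ion interactions:\\
sharp limits for an arbitrary attenuation\\ of nucleon-nucleon collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Multiple collision models extrapolate the number $\av{s\bar s}$ of strange quark pairs from light to heavy nuclei by assuming a law for the attenuation of successive nucleon-nucleon collisions. We solve the extrapolation problem for all such laws at once. For central collisions in the row-on-row Glauber model we find the exact range of heavy ion yields compatible with given pp and light ion yields, and the laws which reach its ends. The linear and geometric laws behind the estimate $\av{s\bar s}_{Pb+Pb}\approx300\pm30$ of Lietava and Pi\v s\'ut both turn out to give \emph{lower} limits within their natural families. With the same S+S input the exact range is 225--395 for all laws and 325--395 for a family containing the wounded nucleon, wounded quark and two-component models. We also show that the enhancement per wounded nucleon can stay constant from S+S to Pb+Pb only at a value up to 2.08 for an arbitrary law, and up to 1.29 in that family. The value measured in Pb+Pb is about 2.4.
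\end{abstract}

\section{Introduction}

An excess of strange particles is among the oldest proposed signals of the quark-gluon plasma \cite{RM}. To recognize an excess one has to know how much strangeness a plain sequence of nucleon-nucleon collisions can give.

Lietava and Pi\v s\'ut \cite{LP} described the pA, S+S and S+Ag data at 200 AGeV by such a sequence, with each collision weakened by the preceding ones. They tried two attenuation laws. A constant rapidity loss (Model 1) gave $\av{s\bar s}=270$ for central Pb+Pb interactions, and a geometric depletion of gluons (Model 2) gave 330. They took the difference as the uncertainty and proposed that a yield above $300\pm30$ would signal new dynamics.

Later descriptions also rest on particular laws. Cole et al.\ \cite{Cole} let each nucleon contribute in its first three collisions only. Others use wounded constituents \cite{WQ}, a sum of participant and binary terms \cite{KN}, or a thermal core surrounded by single collisions \cite{CC}. Meanwhile NA49 found that relative strangeness production rises quickly with the size of the system and saturates near 60 participants, and interpreted this as the onset of coherence \cite{NA49size}. NA61/SHINE has extended the scan to Ar+Sc and Xe+La \cite{ArSc,XeLa}; a recent comparison with models is given in Ref.~\cite{NS}. Such comparisons test one model at a time, and they leave open what another attenuation law might do.

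This note removes the choice of the law from the problem. We derive upper and lower limits on the heavy ion yield which hold for every law and which cannot be improved without further input. To our knowledge no such limits have been given before.

In Sect.~2 we express the yield through an arbitrary law and establish the properties of the geometry that will be needed. In Sect.~3 we state and prove the limits and evaluate them for Pb+Pb. Sect.~4 deals with saturation, with the data and with other models. All numbers follow from the formulae given below and from published tables; no simulation is used.

\section{Dependence of $\av{s\bar s}$ on the attenuation law and on the nuclear thickness}

We keep the two physical assumptions of Ref.~\cite{LP}, but leave the second one unparametrized.

a) The total strangeness is a sum over nucleon-nucleon collisions.

b) A collision of nucleons which have already collided $m$ and $n$ times gives on average $y_0q_{mn}$ pairs, where $y_0$ is the pp yield. The \emph{law} $q$ is the same for all nuclei, $q_{00}=1$, and $q_{mn}\ge0$ does not increase with $m$ or $n$.

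Let $P(m,n)$ be the fraction of collisions of type $(m,n)$, and let $N_{coll}$ and $N_{part}$ be the mean numbers of collisions and of wounded nucleons. The yield per collision and the enhancement per wounded nucleon are
\begin{equation}
R=\frac{\av{s\bar s}}{y_0N_{coll}}=\sum_{m,n}P(m,n)\,q_{mn},\qquad
E=\frac{2\av{s\bar s}}{y_0N_{part}}=\nu R ,
\label{R}
\end{equation}
where $\nu=2N_{coll}/N_{part}$.

We shall consider three families of laws, $\cA\supset\cC\supset\cF$. The family $\cA$ contains \emph{all} laws allowed by b).

The family $\cF$ generalizes Model 2. It consists of weighted averages of \emph{factorized} laws $g_mh_n$, where $g$ and $h$ are non-negative and non-increasing, $g_0=h_0=1$, and
\[
g_m^2\le g_{m-1}g_{m+1},\qquad h_n^2\le h_{n-1}h_{n+1}.
\]
The nucleon may thus have any number of components, each attenuated in its own way, provided that the fractional loss per collision does not grow. Besides Model 2, $q_{mn}=(1-\beta)^{m+n}$, this family contains the wounded nucleon model \cite{WN}, $q_{mn}=(\delta_{m0}+\delta_{n0})/2$, its mixtures with binary scaling \cite{KN}, and independently wounded constituents, $q_{mn}=(u^m+u^n)/2$ with $0\le u\le1$.

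The family $\cC$ adds energy loss. It consists of weighted averages of laws from $\cF$ and of laws $f(m+n)$ from $\cA$ with \emph{convex} $f$. It contains Model 1. There the yield is $0.38\ln[2\cosh(y/2)]-0.498$, the relative rapidity $y$ falls linearly with $m+n$, and we take production to stop once this expression reaches zero. This $f$ is convex, and nearly linear until it vanishes.

For the geometry we use the row-on-row Glauber model \cite{rows,JK} of a central collision of identical nuclei. The transverse plane is divided into tubes whose area is the inelastic cross section $\sigma$. In a tube at position ${\bf s}$ the two nuclei have independent Poisson numbers of nucleons with mean $x=\sigma T({\bf s})$, where $T$ is the nuclear thickness. The two rows pass through each other. A collision of type $(m,n)$ occurs, exactly once, if one row has more than $m$ nucleons and the other more than $n$. The probability of having more than $m$ is
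\begin{equation}
\pi_m(x)=\int_0^x e^{-v}\frac{v^m}{m!}\,dv ,\qquad \sum_m\pi_m(x)=x .
\label{pi}
\end{equation}
Therefore
\begin{equation}
P(m,n)=\int dx\,w(x)\,p_x(m)\,p_x(n),\qquad p_x(m)=\frac{\pi_m(x)}{x},
\label{P}
\end{equation}
where the normalized weight $w(x)$ is proportional to $x^2$ times the transverse area per unit $x$. By Eq.~(\ref{pi}), $p_x$ is a Poisson distribution whose mean is spread uniformly over $(0,x)$. In particular
\begin{equation}
\sum_m p_x(m)(1-\beta)^m=\varphi(\beta x),\qquad \varphi(z)=\frac{1-e^{-z}}{z}.
\label{phi}
\end{equation}

For two probability distributions of one variable we write $p\prec p'$ if $p'/p$ is non-decreasing, the value $+\infty$ being allowed. Our only further assumption about the light system $L$ and the heavy system $H$ is
\begin{equation}
w_L\prec w_H .
\label{G}
\end{equation}
For the uniform spheres of Ref.~\cite{LP}, $w(x)=4x^3/\lambda^4$ on $(0,\lambda)$, where $\lambda$ is the value of $x$ on the axis. Eq.~(\ref{G}) then just says $\lambda_H\ge\lambda_L$. For a diffuse profile $x=\lambda(1-{\bf s}^2/R_A^2)^a$ one has $w\propto x^{1+1/a}$, a Gaussian being the limit $a\to\infty$. Eq.~(\ref{G}) holds in this case if $\lambda_H\ge\lambda_L$ and $a_H\le a_L$, so the light nucleus may be the more diffuse one.

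We need three standard properties of the relation $p\prec p'$ \cite{Karlin}. A prime denotes an average taken with $p'$.

(i) If $a,b>0$ and $a/b$ is non-decreasing, then $\av a'/\av a\ge\av b'/\av b$. Indeed, $\av a'\av b-\av a\av b'$ is the integral over $u<v$ of
\[
[p(u)p'(v)-p(v)p'(u)]\,[b(u)a(v)-b(v)a(u)]\ge0 .
\]

(ii) If $f$ is bounded and non-increasing, then $\av f'\le\av f$. This is (i) with $b=1$ and $a={\rm const}-f$.

(iii) Let $D\le0$ below some point and $D\ge0$ above it. If $\av D=0$ and $\av{|D|}>0$, then $\av D'\ge0$. Indeed, $p$ has weight above that point, so there is a finite $k$ with $p'\le kp$ below it and $p'\ge kp$ above it. It remains to integrate $D\,(p'-kp)\ge0$. In all our uses of (iii) either $p$ is positive everywhere or $D$ is analytic. Then $\av{|D|}=0$ means $D\equiv0$, and the conclusion still holds.

Apply (i) to the uniform distributions on $(0,x)$ and $(0,x')$, taking for $a$ and $b$ the Poisson probabilities of $m+1$ and $m$. This shows that $\pi_{m+1}(x)/\pi_m(x)$ is non-decreasing in $x$, or equivalently
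\begin{equation}
p_x\prec p_{x'}\qquad\mbox{for } x<x' .
\label{O1}
\end{equation}
Next apply (i) to $w_L\prec w_H$ with $a=p_x(m+1)p_x(n)$ and $b=p_x(m)p_x(n)$. It follows that
\begin{equation}
\ell_{mn}=P_H(m,n)/P_L(m,n)\quad\mbox{is non-decreasing in $m$ and in $n$.}
\label{O2}
\end{equation}

Finally consider $K=m+n$. At fixed $x$ it is a Poisson variable whose mean $v$ has the triangular distribution on $(0,2x)$. For $x'>x$ the ratio of the two triangular densities is constant for $v<x$. It is proportional to $v/(2x-v)$ for $x<v<\min(x',2x)$, proportional to $(2x'-v)/(2x-v)$ for $x'<v<2x$, and infinite beyond $2x$. It is thus non-decreasing. The same two applications of (i) then give, for the distributions of $K$ in the two systems,
\begin{equation}
P_L(K)\prec P_H(K).
\label{O3}
\end{equation}

\section{Limits on the extrapolation to Pb+Pb interactions}

Write $P^0=P(0,0)$. Let the light ion yield $R_L$ be given; assumption b) requires $P_L^0\le R_L\le1$. Our main result consists of four statements, which hold whenever Eq.~(\ref{G}) does.

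\medskip
{\bf 1.} {\it For every law in $\cA$,}
\begin{equation}
R_H\le P_H^0+(1-P_H^0)\,c,\qquad c=\frac{R_L-P_L^0}{1-P_L^0}.
\label{up}
\end{equation}
{\it Equality holds for $q_{mn}=c+(1-c)\delta_{m0}\delta_{n0}$, which belongs to $\cF$.}

\medskip
{\bf 2.} {\it In $\cF$ the smallest $R_H$ is given by the geometric law $(1-\beta)^{m+n}$.}

\medskip
{\bf 3.} {\it In $\cC$ the smallest $R_H$ is given by the linear law $[1-(m+n)/\kappa]_+$, where $[z]_+=\max(z,0)$.}

\medskip
{\bf 4.} {\it In $\cA$ the smallest $R_H$ is given by a threshold law. It has $q_{00}=1$, and otherwise $q_{mn}=1$, $\theta$ or $0$ according as $\ell_{mn}$ is smaller than, equal to or larger than some $\ell$.}

\medskip
The parameters $\beta,\theta\in[0,1]$, $\kappa\in[1,\infty]$ and $\ell$ are fixed by $R_L$. Each family is closed under averaging and Eq.~(\ref{R}) is linear in $q$. Every value of $R_H$ between the limits therefore occurs, and the four statements give the exact range in each family. We now prove them, leaving aside the trivial case $R_L=1$, in which $q\equiv1$.

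\medskip
{\it Proof of 1.} Since $P(m,n)$ is symmetric, we may replace $q_{mn}$ by $(q_{mn}+q_{nm})/2$. Let $c(x)$ be the mean of $q$ over the collisions other than $(0,0)$ in a tube of thickness $x$. The symmetry lets us count the pairs $(0,n)$ together with the pairs $(m,0)$, so that
\[
c(x)=\sum_{m\ge1}\sum_{n\ge0}\;\frac{p_x(m)}{1-p_x(0)}\;
\frac{(1+\delta_{n0})\,p_x(n)}{1+p_x(0)}\;q_{mn}.
\]
The two fractions are normalized distributions of $m\ge1$ and of $n\ge0$. By Eq.~(\ref{O1}) each increases with $x$ in the sense of $\prec$. Using (ii) first for $m$ and then for $n$, we find that $c(x)$ is non-increasing.

Now $(R-P^0)/(1-P^0)$ is the average of $c(x)$ with a weight proportional to $w(x)[1-p_x(0)^2]$. By Eq.~(\ref{G}) these weights for $L$ and $H$ are ordered by $\prec$. A further use of (ii) gives Eq.~(\ref{up}). For the law quoted, $c(x)$ is constant and equality holds. This law is an average of the factorized laws $1$ and $\delta_{m0}\delta_{n0}$.

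\medskip
{\it Proof of 2.} We begin with a property of $\varphi$. Put $\psi=-\ln\varphi$ and
\[
\eta(z)=z\psi'(z)=1-\frac{z}{e^z-1}.
\]
Differentiation gives
\begin{equation}
\frac{z\eta'(z)}{\eta(z)}=\frac{z\,[1+(z-1)e^z]}{(e^z-1)(e^z-1-z)}
=\frac{\sum_{k\ge3}k(k-2)\,z^k/k!}{\sum_{k\ge3}(2^k-2-k)\,z^k/k!}>0 .
\label{eta}
\end{equation}
The ratios $k(k-2)/(2^k-2-k)$ decrease with $k$. The first two are $1$ and $4/5$, and from $k=4$ on the numerator less than doubles at each step while the denominator more than doubles. Eq.~(\ref{eta}) is the mean of these ratios with weights proportional to $(2^k-2-k)z^k/k!$, so by (ii) it is non-increasing in $z$. Hence for fixed $t>1$ the ratio $\eta(tz)/\eta(z)$ is at least 1 and is non-increasing in $z$.

Define increasing functions $G$ and $J$ by
\[
G(\psi(z))=\psi(tz),\qquad J\big(\varphi(z)^2\big)=\varphi(tz)^2 .
\]
Since $G'=\eta(tz)/\eta(z)$, the function $G$ is concave and $G'\ge1$. With $r=e^{-2u}$ we have $J(r)=e^{-2G(u)}$ and
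\[
J'(r)=G'(u)\,e^{2[u-G(u)]}.
\]
Both factors are positive and non-increasing in $u$, so $J$ is convex. The concavity of $G$ gives $G(u_1)+G(u_2)\le2G((u_1+u_2)/2)$, that is
\begin{equation}
\varphi(tz_1)\,\varphi(tz_2)\ge J\big(\varphi(z_1)\varphi(z_2)\big).
\label{two}
\end{equation}

Take one component $g_mh_n$ of the law and fix $x$. Write $\av g_x$ for the mean of $g$ with respect to $p_x$. It lies between $p_x(0)=\varphi(x)$ and 1, so $\av g_x=\varphi(\alpha x)$ for some $\alpha\in[0,1]$. The sequence $D_m=g_m-(1-\alpha)^m$ has zero mean by Eq.~(\ref{phi}). If $g_1=0$ it vanishes identically. Otherwise all $g_m$ are positive, $\alpha<1$, and $\ln g_m-m\ln(1-\alpha)$ is convex and vanishes at $m=0$. So $D_m$ can change sign only from minus to plus. By (iii) and Eq.~(\ref{O1}), $\av g_{tx}\ge\varphi(t\alpha x)$. The same argument applies to $h$, and Eq.~(\ref{two}) gives
\begin{equation}
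\av g_{tx}\av h_{tx}\ge J\big(\av g_x\av h_x\big).
\label{comp}
\end{equation}
Let $r(x)$ be the mean of $q$ in a tube of thickness $x$. Averaging Eq.~(\ref{comp}) over the components and using the convexity of $J$, we obtain
\begin{equation}
r(tx)\ge J\big(r(x)\big)\qquad\mbox{for all } x>0,\ t>1 .
\label{tube}
\end{equation}

For the geometric law, $r_\beta(x)=\varphi(\beta x)^2$ and Eq.~(\ref{tube}) is an equality. Since $J$ is increasing, $r\ge r_\beta$ at one thickness implies $r\ge r_\beta$ at all larger ones. Choose $\beta$ to reproduce $R_L$. The analytic function $r-r_\beta$ then has zero mean with the weight $w_L$ and can change sign only from minus to plus. By (iii) its mean with the weight $w_H$ is non-negative, which is statement 2.

\medskip
{\it Proof of 3.} Replace the part of the law which lies in $\cF$ by the geometric law with the same $R_L$. By statement 2 this does not raise $R_H$. A geometric law is convex in $K=m+n$, so the whole law is now a convex function $f(K)$. Choose $\kappa$ to reproduce $R_L$ and put $D(K)=f(K)-[1-K/\kappa]_+$. For $K\le\kappa$ this is convex and starts from $D(0)=0$. For $K>\kappa$ it is non-negative. It can therefore change sign only from minus to plus, and (iii) with Eq.~(\ref{O3}) completes the proof.

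\medskip
{\it Proof of 4.} This is the argument of Neyman and Pearson \cite{NP}. Let $q^*$ be the threshold law which reproduces $R_L$. It belongs to $\cA$ because of Eq.~(\ref{O2}). For any other law $q$ with the same $R_L$,
\[
R_H[q]-R_H[q^*]=\sum_{m,n}(q_{mn}-q^*_{mn})(\ell_{mn}-\ell)\,P_L(m,n),
\]
and every term is non-negative.

\medskip
We now evaluate the limits for uniform spheres. The integral in Eq.~(\ref{P}) is elementary:
\begin{equation}
P(m,n)=\frac{4}{\lambda^4}\Big[\frac{\lambda^2}{2}-a_m-a_n+
\sum_{k=0}^m\sum_{l=0}^n\frac{(k+l+1)!}{k!\,l!\,2^{k+l+2}}\,\pi_{k+l+1}(2\lambda)\Big],
\label{Pmn}
\end{equation}
with $a_m=\sum_{k=0}^m(k+1)\pi_{k+1}(\lambda)$. The geometric law gives $R=\Phi(\beta\lambda)$, where
\begin{equation}
\Phi(z)=\frac{2z^2-7+8(1+z)e^{-z}-(1+2z)e^{-2z}}{z^4}.
\label{Phi}
\end{equation}
Thus $P^0=\Phi(\lambda)$, the generating function of $K$ is $\Phi((1-u)\lambda)$, and $\av K=4\lambda/5$. The number of collisions per wounded nucleon is
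\begin{equation}
\nu=\frac{3\lambda^4}{4\,[\lambda^3-6\pi_2(\lambda)]}.
\label{nu}
\end{equation}

We take the input from Ref.~\cite{LP}, where $(N_{part},N_{coll})$ is $(56,72)$ for S+S and $(404,905)$ for Pb+Pb. Matching $\nu_L=2.57$ and $\nu_H=4.48$ to Eq.~(\ref{nu}) gives
\[
\lambda_L=2.98,\qquad\lambda_H=5.80 .
\]
Eq.~(6) of Ref.~\cite{LP} gives $y_0=0.63$ at 200 GeV/c and $y_0=0.587$ at 160 GeV/c. We neglect any change of $q$ between these two momenta. Both models of Ref.~\cite{LP} give $\av{s\bar s}_{S+S}=35$, or $R_L=0.7716$, and we use this value to isolate the uncertainty due to the law.

The upper limit has $c=0.729$ and $R_H=0.744$. The geometric law has $\beta=0.112$ and $R_H=0.612$. For the linear law $R=1-(\av K-\av{[K-\kappa]_+})/\kappa$. The last average is 0.08 for Pb+Pb and negligible for S+S, which leads to $\kappa=10.43$ and $R_H=0.563$.

The threshold law can be read from Table I. It keeps all collisions with $m+n\le3$, which give $R_L=0.7540$ and $R_H=0.4051$, and the fraction $\theta=0.58$ of the collisions $(2,2)$. This gives $R_H=0.423$. Multiplying by $0.587\times905$ and rounding to the nearest five, we obtain
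\begin{equation}
\begin{array}{ll}
225\le\av{s\bar s}_{Pb+Pb}\le395 &\quad\mbox{in }\cA,\\[2pt]
300\le\av{s\bar s}_{Pb+Pb}\le395 &\quad\mbox{in }\cC,\\[2pt]
325\le\av{s\bar s}_{Pb+Pb}\le395 &\quad\mbox{in }\cF .
\end{array}
\label{win}
\end{equation}

The Monte Carlo results of Ref.~\cite{LP} provide a check of the row-on-row geometry. They are $\beta\approx0.12$ and 330 for Model 2, against our 0.112 and 325. In Model 1 the absolute loss per collision is the same at both beam momenta. Treating the linear law in that way gives about 285 instead of 300, against 270 in Ref.~\cite{LP}. The two geometries thus agree to about 5\%.

\section{Comments and conclusions}

Statements 2 and 3 show why the difference between Models 1 and 2 cannot tell how large the Pb+Pb yield may be. Model 2 is exactly the lowest member of $\cF$, and Model 1 is close to the lowest member of $\cC$. The yield above which no attenuation law survives is given by Eq.~(\ref{up}):
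\begin{equation}
\av{s\bar s}_{Pb+Pb}\le13.15\,\av{s\bar s}_{S+S}-65 .
\label{crit}
\end{equation}
Experimental errors are not contained in Eq.~(\ref{win}), but are easily added. For example, the measured S+S value $38.0\pm5.4$ makes the right-hand side of Eq.~(\ref{crit}) equal to $435\pm70$.

That 330 is too low a threshold can also be seen without the row-on-row geometry, and with all the data used in Ref.~\cite{LP}. Take the law of statement 1 with $c=2/3$. It gives $\av{s\bar s}=y_0(2N_{coll}+N_{00})/3$, where $N_{00}$ counts collisions of two fresh nucleons. Now $N_{00}=1$ in pA, $1\le N_{00}\le28$ in S+S and $1\le N_{00}\le32$ in S+Ag. The eight nuclear points of Table I of Ref.~\cite{LP} then give $\chi^2\le17.1$, against 21.3 and 21.6 for the two original models. Without the outlying pAr point the values are at most 8.1, against 5.3 and 5.6. The fit is thus of similar quality, yet this law gives more than $\frac23\times0.587\times905=354$ pairs in Pb+Pb.

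The lower limits bear on the saturation reported in Ref.~\cite{NA49size}. If the enhancement stops growing, $E_H\le E_L$, then $R_H\le(\nu_L/\nu_H)R_L=0.574R_L$. In each family the lowest $R_H$ is a convex function of $R_L$, because the family is closed under averaging. This function lies below the line $0.574R_L$ at $R_L=P_L^0$ and above it at $R_L=1$. It therefore crosses the line once, and saturation is possible only up to the crossing point.

In $\cF$, Eq.~(\ref{Phi}) puts the crossing at $\beta\lambda_L=0.935$, where $R_L=0.502$. In $\cA$ it is reached when the collisions $(2,2)$ and half of the collisions $(3,1)$ and $(1,3)$ are added to those with $m+n\le3$, where $R_L=0.810$. Hence
\begin{equation}
E_{Pb+Pb}\le E_{S+S}\quad\Longrightarrow\quad
E_{S+S}\le\left\{\begin{array}{ll}2.08&\mbox{in }\cA,\\ 1.29&\mbox{in }\cF,\end{array}\right.
\label{plat}
\end{equation}
and both values are attained. These numbers depend on the geometry alone. A higher plateau cannot be produced by attenuated collisions.

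Let us turn to the data. For the 5\% most central Pb+Pb events at 158 AGeV, with 362 wounded nucleons, NA49 found $\av{K^+}=103\pm5\pm5$ and $\av{K^-}=51.9\pm1.9\pm3$ \cite{NA49K}. It found $\av{\Lambda+\bar\Lambda}=52\pm9$ with 335 wounded nucleons \cite{NA49L}, which we scale to 362. We use the prescription $\av{s\bar s}=\av{\Lambda+\bar\Lambda}+2.6\av K$ of Ref.~\cite{LP}, where here $\av K$ is the mean of the two charged kaon yields. This gives $257\pm16$ pairs and $E_H=2.42\pm0.15$, apart from the error of the pp normalization. Scaled to 404 wounded nucleons the yield is $287\pm17$. It agrees with the forecast of Ref.~\cite{LP} and lies well below the upper limit.

The limits can also be read in the opposite direction. For $E_H=2.40$, or $R_H=0.536$, the threshold law keeps just the collisions with $m+n\le4$, and one finds
\[
1.51\le E_{S+S}\le2.22\quad\mbox{in }\cA,\qquad
1.51\le E_{S+S}\le1.85\quad\mbox{in }\cF .
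\]
A plateau at the Pb+Pb value which begins already at S+S is thus impossible for every law. In $\cF$ the enhancement must still rise by at least 30\% between the two systems. The measured $E_{S+S}=2.15\pm0.31$ exceeds the $\cF$ limit by only one standard deviation, so these data exclude none of the three families. The Ar+Sc data \cite{ArSc}, for a system of nearly the same size, are the natural next test. It requires a common treatment of the NA49 and NA61/SHINE centrality selections, which we have not attempted.

A heavier reference system narrows the range. For Xe+La, scaling $\lambda_H$ with $A^{1/3}$ gives $\lambda_L=5.0$. For the illustrative value $R_L=0.58$, Eqs.~(\ref{Pmn}) and (\ref{Phi}) give $0.494\le R_H\le0.573$ in $\cA$ and $0.535\le R_H\le0.573$ in $\cF$. The spread over \emph{all} laws is then $\pm7\%$, less than the $\pm10\%$ between the two laws of Ref.~\cite{LP}. In $\cF$ it is $\pm3.4\%$.

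Statements 1--4 are exact only in the row-on-row model at zero impact parameter, and we have not established Eq.~(\ref{G}) for Woods-Saxon profiles. Weaker limits hold for any profile and any centrality selection, provided that the distribution of the two row thicknesses $(x,x')$ in $H$ is that in $L$ stretched by a factor $t>1$:
\[
R_H\le R_L\ \mbox{ in }\cA,\qquad R_H\ge J(R_L)\ \mbox{ in }\cF .
\]
The first follows from Eq.~(\ref{O1}) and (ii). For the second, note that the derivation of Eq.~(\ref{comp}) did not use the equality of the two thicknesses, and average with the help of the convexity of $J$.

Finally we compare with other approaches. The rule of Cole et al.\ \cite{Cole}, abstracted from $\Lambda$ production in p+Au, is the law $q_{mn}=(g_m+g_n)/2$ with $g_m=1$ for $m\le2$ and $g_m=0$ otherwise. It lies in $\cA$ but not in $\cF$, and its abrupt cut-off resembles that of the threshold law.

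Kacperski's model, as described in Ref.~\cite{LP}, assigns separate yields to collisions of fresh and of wounded nucleons. The law of statement 1 is of this type. What is new here is that it gives the largest heavy ion yield of all laws.

The model of Jeon and Kapusta \cite{JK} uses the row-on-row geometry with a definite energy loss, and the wounded constituent fits \cite{WQ} use a definite number of constituents. Each such choice gives one extrapolation. For total yields satisfying a) and b), our statements give the envelope of all of them. Core-corona models \cite{CC} and models with rescattering abandon assumption a), and we make no claim about them.

The method of comparing functions by their sign changes is classical \cite{Karlin}. Its use to compare a log-convex sequence with a geometric one comes from reliability theory \cite{BP}, and the rule for ratios of power series used after Eq.~(\ref{eta}) is due to Biernacki and Krzy\.z \cite{BK}.

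{\bf To conclude:} in the row-on-row model the pp and light ion yields confine the heavy ion yield to an interval which is now known exactly, whatever the attenuation law. Eq.~(\ref{win}) replaces the estimate $300\pm30$. A superposition of attenuated collisions fails if the heavy ion yield is too large, Eq.~(\ref{crit}), and also if the enhancement saturates at too high a value, Eq.~(\ref{plat}). The SPS data are far from the first limit and close to the second.

\bigskip
\noindent{\bf Table I.} Fractions $P(m,n)=P(n,m)$ from Eq.~(\ref{Pmn}) for S+S ($\lambda=2.98$) and Pb+Pb ($\lambda=5.80$), in the order of their ratio $\ell_{mn}$. All types with $m\ge n$ and $m+n\le5$ are shown. By Eq.~(\ref{O2}), every type with $m+n>5$ has $\ell_{mn}\ge1.53$.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$(m,n)$ & $P_L$ & $P_H$ & $\ell_{mn}$\\ \hline
(0,0) & 0.1567 & 0.0534 & 0.34\\
(1,0) & 0.1105 & 0.0477 & 0.43\\
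(1,1) & 0.0804 & 0.0434 & 0.54\\
(2,0) & 0.0656 & 0.0396 & 0.60\\
(2,1) & 0.0490 & 0.0365 & 0.75\\
(3,0) & 0.0333 & 0.0303 & 0.91\\ \hline
(2,2) & 0.0305 & 0.0313 & 1.03\\
(3,1) & 0.0254 & 0.0283 & 1.12\\
(4,0) & 0.0147 & 0.0214 & 1.46\\ \hline
(3,2) & 0.0161 & 0.0247 & 1.53\\
(4,1) & 0.0114 & 0.0202 & 1.78\\
(5,0) & 0.0057 & 0.0138 & 2.43\\ \hline
\end{tabular}
\end{center}

\end{document}
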